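\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\app}{\mathbin{+\!\!+}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\newcommand{\nilcong}{\textsf{nil-cong}}
\newcommand{\conscong}{\textsf{cons-cong}}
\newcommand{\comm}{\textsf{comm}}

\title{Multiset Equality by Dual Numbers\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
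\maketitle

\begin{abstract}
We give a short proof of Choudhury and Fiore's characterisation of equality of
finite multisets over an arbitrary set in Homotopy Type Theory. At its centre is
the commutation relation, which says when two non-empty multisets are equal. We
obtain it by mapping the free commutative monoid into a monoid of dual numbers.
The argument uses only the universal property: it involves no induction, no
permutations, and no particular representation of multisets. One induction on
length then yields the description of the path space by a deduction system, and
with it the presentation of free commutative monoids as quotients of lists. We
also recover the fact that free commutative monoids are conical refinement
monoids. Decidable equality is never assumed.
\end{abstract}

\section{Introduction}

In Homotopy Type Theory (HoTT)~\cite{hott}, a free algebra can be written down
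as a higher inductive type, and its universal property is then immediate. Its
identity type is harder to understand. The constructors tell us how to prove an
equation, but not what can be deduced from one. This paper answers the latter
question for \emph{free commutative monoids} by a short algebraic calculation.

\subsection{Finite multisets}

The elements of the free commutative monoid $\M(A)$ on a set $A$ are the finite
multisets over $A$. When $A$ has decidable equality, multisets can be compared
by counting occurrences. In general, multiplicities cannot be computed.

Write $a\cons x$ for the multiset $x$ with $a$ adjoined. Choudhury and
Fiore~\cite[\S6]{cf} proved that every set $A$ satisfies the \emph{commutation
relation}
\[
a\cons x=b\cons y
\iff
(a=b\wedge x=y)\ \vee\ (\exists z.\ x=b\cons z\wedge a\cons z=y)\enspace.
\]
They also proved that the two alternatives, read as inference rules, generate
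equality of multisets, both on $\M(A)$ and on lists. These statements make up
their characterisation of the path space, which is the theorem we reprove.

Their route to the commutation relation passes through the relational model of
linear logic, the refinement property, and an analysis of singleton multisets.
Their treatment of lists translates derivations to and from permutations of
finite cardinals. Neither development is needed here.

\subsection{Contributions}

The theorem is Choudhury and Fiore's, and our contribution is the proof. We
regard the removal of an element from a multiset as a derivative. The
commutation relation is then an instance of the Leibniz rule, and the Leibniz
rule comes from a homomorphism into dual numbers.

\begin{itemize}
\item In Section~\ref{sec:free}, we recall the universal property of free
commutative monoids. It is the only fact about them that we assume.
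\item In Section~\ref{sec:diff}, we define the dual numbers and prove the
Leibniz rule and the commutation relation (Theorem~\ref{thm:comm}). This section
is the heart of the paper.
\item In Section~\ref{sec:path}, we deduce the characterisation of the path
space (Theorem~\ref{thm:path}), the quotiented-list construction, and the
conical and refinement properties.
\end{itemize}
Section~\ref{sec:disc} compares the proof with earlier ones and credits its
ingredients. The supplementary appendices contain the standard construction of
$\M(A)$ and a proof-relevant complement to Section~\ref{sec:path}. No result
of~\cite{cf} is used in any proof.

\subsection{Type theory}

We argue informally in the type theory of~\cite{hott}, without excluded middle,
choice, or propositional resizing. We write $\trunc{X}$ for propositional
truncation. The connectives $\vee$ and $\exists$ are truncated, and we eliminate
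them only into propositions.

A \emph{subset} of a set $X$ is a function $X\to\mathsf{hProp}$. Subsets form a
set $\Pow(X)$ in the next universe. By function extensionality and univalence
for propositions, subsets with the same members are equal. We use $\in$,
$\subseteq$, $\cup$, $\emptyset$ and comprehension in the usual way.

\section{Free commutative monoids}\label{sec:free}

Commutative monoids have sets as carriers, and we write them multiplicatively.

\begin{definition}[Universal property]\label{def:free}
A commutative monoid $\M(A)$ with a function $[-]:A\to\M(A)$ is \emph{free} on
the set $A$ if, for every commutative monoid $N$ and function $f:A\to N$, there
is a unique homomorphism $h:\M(A)\to N$ with $h[a]=f(a)$ for all $a:A$.
\end{definition}

Here $N$ may live in a larger universe than $A$, as it does in~\cite[\S4]{cf},
where power objects are used as targets. This is no extra assumption
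(Appendix~\ref{app:free}). By uniqueness, an endomorphism of $\M(A)$ that fixes
the generators is the identity.

\begin{convention}
We fix a set $A$ and a free commutative monoid $M\defeq\M(A)$, presented in any
way. For $a:A$ and $x:M$, we put $\nil\defeq 1$ and $a\cons x\defeq[a]x$. On the
swapped lists of~\cite{cf}, these are the two point constructors.
\end{convention}

\section{Differential structure}\label{sec:diff}

\subsection{Dual numbers}

The monoid $M$ acts on its subsets by
$xU\defeq\{w\mid\exists u.\ u\in U\wedge xu=w\}$. Directly from this definition,
\[
1U=U\enspace,\quad x(yU)=(xy)U\enspace,\quad x\emptyset=\emptyset\enspace,\quad
x(U\cup V)=xU\cup xV\enspace.
\]
Fix $b:A$. We collect the possible results of removing $b$ from a multiset.

\begin{definition}[Derivative]
For $x:M$, let $\partial_b x\defeq\{u\mid x=[b]u\}$.
\end{definition}

\begin{definition}[Dual numbers]
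Let $D_b$ be the set of pairs $(x,U):M\times\Pow(M)$ such that
$U\subseteq\partial_b x$, with the product
\[
(x,U)(y,V)\defeq(xy,\ xV\cup yU)\enspace.
\]
\end{definition}

One may read $(x,U)$ as $x+U\varepsilon$, where $\varepsilon^2=0$.

\begin{lemma}\label{lem:dual}
$D_b$ is a commutative monoid with unit $(1,\emptyset)$.
\end{lemma}

\begin{proof}
If $y=[b]v$, then $xy=[b](xv)$. Hence $xV\subseteq\partial_b(xy)$, and likewise
$yU\subseteq\partial_b(xy)$, so the product lies in $D_b$. Commutativity and the
unit law are visible from the formula. Both bracketings of $(x,U)(y,V)(z,W)$
equal $(xyz,\ xyW\cup xzV\cup yzU)$.
\end{proof}

\begin{proposition}[Leibniz rule]\label{prop:leibniz}
For $a:A$ and $x,y:M$,
\[
\partial_b1=\emptyset\enspace,\qquad
\partial_b[a]=\{u\mid a=b\wedge u=1\}\enspace,\qquad
\partial_b(xy)=x\,\partial_by\ \cup\ y\,\partial_bx\enspace.
\]
\end{proposition}

\begin{proof}
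Let $\delta_a\defeq\{u\mid a=b\wedge u=1\}$. Then
$\delta_a\subseteq\partial_b[a]$, so $a\mapsto([a],\delta_a)$ extends to a
homomorphism $h:M\to D_b$. The first component of $h$ is an endomorphism fixing
the generators, and is therefore the identity. Thus $h(x)=(x,dx)$, where
\[
d1=\emptyset\enspace,\qquad d[a]=\delta_a\enspace,\qquad
d(xy)=x\,dy\cup y\,dx\enspace.
\]
It remains to see that $d=\partial_b$. We have $dx\subseteq\partial_bx$ because
$h$ takes values in $D_b$. Conversely, suppose $x=[b]u$. Since $1\in\delta_b$,
we have $u\in u\,\delta_b\subseteq d([b]u)=dx$.
\end{proof}

The subset $\delta_a$ is a Kronecker delta that can be formed without deciding
whether $a=b$. This is why no hypothesis on $A$ is needed.

\subsection{Commutation relation}

We now apply the Leibniz rule to a product whose first factor is a generator.

\begin{theorem}[Commutation relation]\label{thm:comm}
For $a,b:A$ and $x,y:M$,
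\[
a\cons x=b\cons y
\iff
(a=b\wedge x=y)\ \vee\ (\exists (z:M).\ x=b\cons z\wedge a\cons z=y)\enspace.
\]
\end{theorem}

\begin{proof}
The left-hand side says that $y$ belongs to
\[
\partial_b([a]x)\ =\ x\,\partial_b[a]\ \cup\ [a]\,\partial_bx\enspace.
\]
Membership in the first term of the union is the first alternative, and
membership in the second term is the second.
\end{proof}

\section{Path space of finite multisets}\label{sec:path}

Define $q:\List(A)\to M$ by $q(\nil)\defeq1$ and
$q(a\cons as)\defeq[a]\,q(as)$. It sends concatenation $\app$ to multiplication,
and it has two further properties.

\begin{lemma}\label{lem:lists}
The map $q$ is surjective, and lists with the same image have the same length.
\end{lemma}

\begin{proof}
The image $I$ of $q$ is a submonoid containing the generators. Extend $[-]$ to a
homomorphism $M\to I$. Its composite with the inclusion is the identity, so $I$
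is all of $M$. The homomorphism $M\to(\mathbb N,+,0)$ that sends every generator
to $1$ sends $q(as)$ to the length of $as$.
\end{proof}

\subsection{Multiset-equality deduction system}

\begin{definition}[{\cite[\S6]{cf}}]\label{def:rules}
Let $\sim$ be the inductive family on pairs of lists generated by the rules
\[
\frac{}{\nil\sim\nil}\ \nilcong
\qquad
\frac{a=b\quad as\sim bs}{a\cons as\sim b\cons bs}\ \conscong
\qquad
\frac{as\sim b\cons cs\quad a\cons cs\sim bs}{a\cons as\sim b\cons bs}\ \comm
\]
Let $\sim_M$ be the inductive family generated by the same rules with $as$,
$bs$, $cs$ ranging over $M$.
\end{definition}

There is no rule of transitivity. Nevertheless, the rules are complete.

\begin{theorem}[Path space]\label{thm:path}\leavevmode
\begin{enumerate}
\item[(i)] For $as,bs:\List(A)$, we have $q(as)=q(bs)\iff\trunc{as\sim bs}$.
\item[(ii)] For $x,y:M$, we have $x=y\iff\trunc{x\sim_My}$.
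\end{enumerate}
\end{theorem}

\begin{proof}
Since $q$ is surjective and both claims are propositions, it suffices to prove
the cycle
\[
q(as)=q(bs)\ \Longrightarrow\ \trunc{as\sim bs}\ \Longrightarrow\
\trunc{q(as)\sim_Mq(bs)}\ \Longrightarrow\ q(as)=q(bs)\enspace.
\]
For the second implication, apply $q$ throughout a derivation. For the third,
induction on derivations shows that $x\sim_My$ implies $x=y$: the cases
$\conscong$ and $\comm$ are the right-to-left direction of
Theorem~\ref{thm:comm}.

We prove the first implication by induction on the common length of the two
lists. For length $0$, use $\nilcong$. Otherwise the hypothesis has the form
$a\cons q(as')=b\cons q(bs')$, and Theorem~\ref{thm:comm} leaves two
possibilities.
\begin{itemize}
\item We have $a=b$ and $q(as')=q(bs')$. Apply the induction hypothesis and then
$\conscong$.
\item We have $q(as')=b\cons z$ and $a\cons z=q(bs')$ for some $z$. Writing
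$z=q(cs)$, we get $q(as')=q(b\cons cs)$ and $q(a\cons cs)=q(bs')$. Both
equations concern lists of the length of $as'$. Apply the induction hypothesis
to each, and then $\comm$.\qedhere
\end{itemize}
\end{proof}

Put $as\approx bs\defeq\trunc{as\sim bs}$.

\begin{corollary}[Quotiented lists]\label{cor:quot}
The relation $\approx$ is an equivalence relation and a congruence for $\app$.
The composite $A\to\List(A)\to\List(A)/{\approx}$ exhibits the quotient as the
free commutative monoid on $A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:path}(i), $\approx$ is the kernel of the surjective
homomorphism $q$. It is therefore a congruence, and $q$ induces an injective and
surjective homomorphism $\List(A)/{\approx}\to M$. This is an isomorphism, and
it sends the class of $a\cons\nil$ to $[a]$.
\end{proof}

\subsection{Refinement}

In~\cite{cf}, refinement precedes the commutation relation. Here it is a second
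consequence of the Leibniz rule.

\begin{corollary}[Conical refinement monoid]\leavevmode
\begin{enumerate}
\item[(i)] In $M$, we have $xy=1$ if and only if $x=1$ and $y=1$.
\item[(ii)] In $M$, we have $x_1x_2=y_1y_2$ if and only if there exist $z_{ij}$,
for $i,j\in\{1,2\}$, with $x_i=z_{i1}z_{i2}$ and $y_j=z_{1j}z_{2j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the forward directions need proof.

(i) By Lemma~\ref{lem:lists}, either $x=1$, and then $y=1$, or $x$ has the form
$[b]x'$. The latter would give $x'y\in\partial_b1=\emptyset$.

(ii) We use induction on a list representing $x_1$. If $x_1=1$, take $z_{1j}=1$
and $z_{2j}=y_j$. If $x_1=[b]x_1'$, then $x_1'x_2$ belongs to
$\partial_b(y_1y_2)=y_1\,\partial_by_2\cup y_2\,\partial_by_1$. So, for some $j$
and $y_j'$, we have $y_j=[b]y_j'$, and the given equation holds with $x_1'$ and
$y_j'$ in place of $x_1$ and $y_j$. Refine that equation by the induction
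hypothesis, and multiply $z_{1j}$ by $[b]$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have derived the commutation relation by checking the monoid laws for one
explicit product and mapping into the resulting monoid. The rest of the
path-space theorem followed by a single induction on length.

\subsection{Finite multisets}

The closest earlier work is~\cite{cf}, to which the statements of
Theorems~\ref{thm:comm} and~\ref{thm:path} and both corollaries are due. There,
the universal property is lifted to the category of relations by promonoidal
convolution, and a bialgebra structure is transported along the Seely
isomorphisms. This gives refinement, which is combined with separate results on
empty and singleton multisets to give the commutation relation.
Lemma~\ref{lem:dual} and Proposition~\ref{prop:leibniz} replace that entire
chain. We retain their idea of mapping into a monoid built from subsets. We also
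avoid their translation between derivations and permutations, because
completeness makes the transitivity of $\approx$ automatic. The models of linear
logic and the conditional higher inductive type in~\cite{cf} are of independent
interest, and we have not revisited them.

Other presentations of finite multisets are compared by Joram and
Veltri~\cite{jv} and by Choudhury and Wong~\cite{cw}. Our proof applies
unchanged to any presentation with the universal property.

\subsection{Permutations of lists}

The most elementary earlier route that we know can be assembled from the
libraries of proof assistants~\cite{libs}. One defines a permutation relation on
lists and proves three things: membership is invariant, a member can be moved to
the front, and a common head can be cancelled. The commutation relation follows
for the quotient, using effectivity. One must then show that this quotient is
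the free commutative monoid.

Cancellation is the substantial step. In Rocq and Lean, it is first strengthened
to the deletion of an element at arbitrary positions of two lists. The stronger
statement is proved by induction on permutation derivations, with a case
analysis on those positions. In Nuprl, one constructs a new permutation of the
remaining indices. Mathlib's \texttt{Multiset.cons\_eq\_cons} is a classical
form of the commutation relation, with $a\neq b$ in the second alternative.

Section~\ref{sec:diff} needs none of these lemmas, no permutation relation, and
no quotient. Cancellation becomes a special case: when $a=b$, both alternatives
of Theorem~\ref{thm:comm} give $x=y$. The price is the use of $\Pow(M)$, and
hence of a universe, which~\cite{cf} also uses.

\subsection{Derivations}

The ingredients of our argument are old. Derivations correspond to sections of
square-zero extensions, a standard fact of commutative algebra; Blute,
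Lucyshyn-Wright and O'Neill~\cite{blo} treat it in codifferential categories.
The operator $\partial_b$ is a commutative version of Brzozowski's
derivative~\cite{brz}; compare the differential operators of Hopkins and
Kozen~\cite{hk}. It is also the deriving transformation of the relational
differential category~\cite{bcs}, and the annihilation operator on Fock
space~\cite{fiore}. The Leibniz rule itself is well known in these settings.
Finally, proving $d=\partial_b$ by two inclusions follows the encode-decode
pattern of~\cite{hott}.

What we add is the observation that the rule can be proved constructively,
before anything is known about equality in $M$. The condition
$U\subseteq\partial_bx$ in the definition of $D_b$ supplies one inclusion, and
the product formula supplies the other. To our knowledge, this proof of the
commutation relation has not appeared before.

\subsection{Formalisation}

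The development in~\cite{cf} is partly formalised in Cubical Agda. The proofs in
the present paper have not been machine-checked.

\begin{thebibliography}{99}

\bibitem{bcs}
R.~F. Blute, J.~R.~B. Cockett and R.~A.~G. Seely.
Differential categories.
\emph{Mathematical Structures in Computer Science} 16(6):1049--1083, 2006.

\bibitem{blo}
R.~Blute, R.~B.~B. Lucyshyn-Wright and K.~O'Neill.
Derivations in codifferential categories.
arXiv:1505.00220, 2015.

\bibitem{brz}
J.~A. Brzozowski.
Derivatives of regular expressions.
\emph{Journal of the ACM} 11(4):481--494, 1964.

\bibitem{cf}
V.~Choudhury and M.~Fiore.
Free commutative monoids in Homotopy Type Theory.
\emph{Electronic Notes in Theoretical Informatics and Computer Science} 1
(MFPS XXXVIII), 2023. doi:10.46298/entics.10492, arXiv:2110.05412.

\bibitem{cw}
V.~Choudhury and W.~Wong.
Symmetries in sorting.
arXiv:2512.07349, 2025.

\bibitem{fiore}
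M.~Fiore.
An axiomatics and a combinatorial model of creation/annihilation operators.
arXiv:1506.06402, 2015.

\bibitem{garside}
F.~A. Garside.
The braid group and other groups.
\emph{Quarterly Journal of Mathematics} 20:235--254, 1969.

\bibitem{hk}
M.~W. Hopkins and D.~C. Kozen.
Parikh's theorem in commutative Kleene algebra.
In \emph{LICS 1999}, pages 394--401.

\bibitem{jv}
P.~Joram and N.~Veltri.
Constructive final semantics of finite bags.
In \emph{ITP 2023}, LIPIcs 268, article 20.

\bibitem{libs}
The standard libraries of Rocq (\texttt{Permutation\_cons\_inv}),
Lean (\texttt{List.Perm.cons\_inv}) and
Nuprl (\texttt{cons\_cancel\_wrt\_permutation}), and the Lean library Mathlib.

\bibitem{hott}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\appendix

\section{Supplementary material for Section~\ref{sec:free}}\label{app:free}

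We recall the construction by generators and relations, as
in~\cite[\S6.11]{hott} and~\cite[\S2.1]{cf}. Let $F(A)$ be the set-truncated
higher inductive type with point constructors $[a]$, $1$ and $xy$, and with path
constructors for the commutative-monoid laws.

Let $N$ be a commutative monoid in any universe, and let $f:A\to N$. The
recursion principle gives a homomorphism $F(A)\to N$ extending $f$. Two such
homomorphisms agree by induction on $F(A)$. Only the point constructors need
checking, since equality in $N$ is a proposition. So $F(A)$ satisfies
Definition~\ref{def:free}. A monoid that has the universal property only for
targets in the universe of $A$ is isomorphic to $F(A)$, and hence has it for
larger targets too.

\section{Supplementary material for Section~\ref{sec:path}}

On the way to Corollary~\ref{cor:quot}, Choudhury and Fiore prove a statement
about the untruncated relation $\sim$ over an arbitrary type. We did not need
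it, but it too can be proved without permutations. The argument for transitivity
follows the pattern of Garside's cancellation argument for positive
braids~\cite{garside}.

\begin{proposition}
For any type $A$, the family $\sim$ on $\List(A)$ is reflexive, symmetric,
transitive, and a congruence for $\app$.
\end{proposition}

\begin{proof}
Reflexivity follows by induction on lists. Preservation of length, symmetry and
congruence follow by induction on derivations. For symmetry, reversing the
premises of $\comm$ gives the premises for the reversed conclusion. For
congruence, given $ds\sim es$, the premises of $\comm$ give
$as\app ds\sim b\cons(cs\app es)$ and, using $es\sim es$, also
$a\cons(cs\app es)\sim bs\app es$. Moreover, $\comm$ applied to two instances of
reflexivity gives $a\cons b\cons cs\sim b\cons a\cons cs$.

We prove transitivity by induction on length, the case of length $0$ being
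trivial. Suppose $a\cons as\sim b\cons bs$ and $b\cons bs\sim c\cons cs$. By the
induction hypothesis, we may compose derivations between lists of the length of
$as$.

If both derivations end in $\conscong$, compose their premises and apply
$\conscong$. If exactly one does, compose its premise on tails with the adjacent
premise of the other, transport along the equality of heads, and apply $\comm$.
If both end in $\comm$, we have
\[
as\sim b\cons ds\enspace,\quad a\cons ds\sim bs\enspace,\quad
bs\sim c\cons es\enspace,\quad b\cons es\sim cs\enspace.
\]
Compose the middle two to get $a\cons ds\sim c\cons es$, and consider the last
rule of this derivation.
\begin{itemize}
\item If it is $\conscong$, then $a=c$ and $ds\sim es$. So
$as\sim b\cons ds\sim b\cons es\sim cs$, and $\conscong$ applies.
\item If it is $\comm$, then $ds\sim c\cons fs$ and $a\cons fs\sim es$ for some
$fs$. So
\[
as\sim b\cons ds\sim b\cons c\cons fs\sim c\cons b\cons fs\enspace,\qquad
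a\cons b\cons fs\sim b\cons a\cons fs\sim b\cons es\sim cs\enspace,
\]
and $\comm$ applies with the intermediate list $b\cons fs$.\qedhere
\end{itemize}
\end{proof}

\end{document}
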